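\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\Psi^0_{\mathrm b}}
\newcommand{\WFb}{WF^{\mathrm b}_{L^1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Singular frequencies of measures]{Singular frequencies of measures and an exact $L^1$ wave front set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica and Burq proved that, at almost every singular point of a vector measure $\mu$, the polar lies in the $L^1$ wave front set above at least one frequency. We identify such frequencies and prove a converse. To each positive measure we attach a field of closed cones $\Gamma(x)$, defined by the divergence of a directional square function. It depends only on the null sets of the measure, and it is non-empty exactly on the singular part. The theorem of Banica and Burq holds for every frequency in $\Gamma_{|\mu|}(x)$. It even holds for a smaller wave front set, obtained by allowing Borel coefficients, and for this set the inclusion is an equality up to closure. Examples show that the equality fails for the original wave front set, even for scalar measures, and that the inclusion fails for arbitrary bounded Borel families of symbols. We give applications to constrained measures, projections and rectifiability.
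\end{abstract}
\maketitle

\section{Introduction}

\subsection{The framework}
Let $\mu$ be a locally finite Radon measure on $\R^d$ with values in $\R^m$. We write $|\mu|=|\mu|_a+|\mu|_s$ for the Lebesgue decomposition of its variation and $\omega=\frac{d\mu}{d|\mu|}$ for its polar. It is tempered if $|\mu|(B(0,R))$ grows at most polynomially. We put $\R^{d*}=\R^d\setminus\{0\}$, and a cone is a subset of $\R^{d*}$ invariant under positive dilations.

De Philippis and Rindler \cite{DR} proved that if $\mu$ solves a linear system of PDEs, then for $|\mu|_s$-a.e.\ $x$ the principal symbol annihilates $\omega(x)$ at some frequency $\xi\ne0$. This contains Alberti's rank one theorem \cite{Al}. Banica and Burq \cite{BB} found a microlocal form of this result. They declare that $(x_0,\xi_0,\omega_0)\in\R^d\times\R^{d*}\times\R^{m*}$ lies outside $WF_{L^1}(\mu)$ when there is an identity
\begin{equation}\label{BBdef}
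A\mu=\sum_{i=1}^NQ_if_i,\qquad f_i\in L^1(\R^d),\qquad a_0(x_0,\xi_0)\omega_0\neq0 .
\end{equation}
Here the $Q_i$ belong to the class $\Psi^0_{\rm cl}$ of classical pseudodifferential operators of order $0$, and $A$ is a row of such operators, with principal symbol $a_0$.

\begin{thm}[{\cite[Theorem 1.2]{BB}}]
If $\mu$ is tempered, then for $|\mu|_s$-a.e.\ $x$ there is $\xi\neq0$ such that $(x,\xi,\omega(x))\in WF_{L^1}(\mu)$.
\end{thm}

This leaves two questions. First, the proof is by contradiction and does not say which $\xi$ occur. Second, there is no converse. Banica and Burq observe at the end of \cite[Section 2]{BB} that their inclusion can be strict, and suggest that the wave front set may have to be refined.

Earlier results give lower bounds for the size of the set of frequencies. Brummelhuis \cite{Br} showed that the $C^\infty$ wave front set of a measure with a singular part contains two opposite covectors. Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR} showed that, on a set of zero $k$-dimensional integral-geometric measure, the frequency in the theorem of \cite{DR} can be found in every $k$-plane. Ayoush and Wojciechowski \cite{AW} obtained related bounds for the $C^\infty$ wave front set. Our aim is to compute the set of frequencies itself.

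\subsection{Definition of the singular frequencies and the main result}
For an integer $M>d$ let $w(x)=c_M\langle x\rangle^{-M}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\int w=1$. For a function $K$ we write $K_{[n]}(x)=2^{nd}K(2^nx)$.

\begin{definition}\label{defG}
Let $\sigma\ne0$ be a finite positive measure on $\R^d$. For $\psi\in C_c^\infty(\R^{d*})$ set
\begin{equation}\label{sq}
v_n=\frac{\psi(2^{-n}D)\sigma}{w_{[n]}*\sigma},\qquad
S_{\psi,M}\sigma(x)=\sum_{n\ge0}\int w_{[n]}(x-y)\,|v_n(y)|^2\,dy .
\end{equation}
The cone $\Gamma_\sigma(x)$ of singular frequencies is defined as follows: $\xi\notin\Gamma_\sigma(x)$ if there is an open cone $U\ni\xi$ such that $S_{\psi,M}\sigma(x)<\infty$ for all $\psi\in C^\infty_c(U)$ and all integers $M>d$.
\end{definition}

The functions $v_n$ are bounded uniformly in $n$. They measure the oscillation of $\sigma$ at scale $2^{-n}$, in the directions selected by $\psi$, relative to its local mass. The cone $\Gamma_\sigma(x)$ is closed in $\R^{d*}$, and it is symmetric because $\sigma$ is real.

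\begin{theorem}\label{thG}
Let $\sigma,\sigma'$ be non-zero finite positive measures.
\begin{enumerate}
\item[(i)] If $\sigma'\ll\sigma$, then $\Gamma_{\sigma'}(x)=\Gamma_\sigma(x)$ for $\sigma'$-a.e.\ $x$.
\item[(ii)] $\Gamma_\sigma(x)$ is empty for $\sigma_a$-a.e.\ $x$ and non-empty for $\sigma_s$-a.e.\ $x$.
\end{enumerate}
\end{theorem}

By (i) we can define $\Gamma_{|\mu|}$ almost everywhere for a locally finite $\mu$, using any finite measure with the same null sets as $|\mu|$.

We next enlarge the class of operators. Let $S^0$ be the space of smooth complex functions $q(\xi)$ for which all the norms $\|q\|_k=\max_{|\alpha|\le k}\sup_\xi\langle\xi\rangle^{|\alpha|}|\partial^\alpha q(\xi)|$ are finite. Let $\Pb$ be the class of operators, acting on finite measures, of the form
\begin{equation}\label{class}
A\nu=\sum_{i\ge1}a_i(D)(b_i\nu),\qquad b_i\text{ Borel},\quad |b_i|\le1,\quad \sum_i\|a_i\|_k<\infty\text{ for all }k .
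\end{equation}
When $\nu$ is vector valued, the $b_i$ are rows. The symbol of $A$ is $a(y,\xi)=\sum_ib_i(y)a_i(\xi)$, so that
\begin{equation}\label{right}
\widehat{A\nu}(\xi)=\int e^{-iy\cdot\xi}a(y,\xi)\,d\nu(y).
\end{equation}
We put $\Pb L^1=\{Qf:\ Q\in\Pb,\ f\in L^1(\R^d)\}$.

\begin{definition}\label{defWF}
A point $(x_0,\xi_0,\omega_0)\in\R^d\times\R^{d*}\times\R^{m*}$ lies outside $\WFb(\mu)$ if there are an open ball $B\ni x_0$, an operator $A\in\Pb$ and $c>0$ such that
\[
A(1_B\mu)\in\Pb L^1,\qquad |a(y,\lambda\xi_0)\omega_0|\ge c\quad\text{for }|y-x_0|<c,\ \lambda>1/c .
\]
\end{definition}

For tempered measures $\WFb(\mu)\subseteq WF_{L^1}(\mu)$, by Lemma \ref{incl}. Our main result computes the smaller set.

\begin{theorem}\label{main}
Let $\mu$ be a locally finite $\R^m$-valued measure on $\R^d$. Then $\WFb(\mu)$ is the smallest closed subset of $\R^d\times\R^{d*}\times\R^{m*}$ which contains
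\begin{equation}\label{fibre}
\{x\}\times\Gamma_{|\mu|}(x)\times\R^*\omega(x)
\end{equation}
for $|\mu|_s$-a.e.\ $x$. In particular, if $\mu$ is tempered, then for $|\mu|_s$-a.e.\ $x$ the cone $\Gamma_{|\mu|}(x)$ is non-empty and
\begin{equation}\label{every}
(x,\xi,\omega(x))\in WF_{L^1}(\mu)\qquad\text{for every }\xi\in\Gamma_{|\mu|}(x).
\end{equation}
\end{theorem}

The smallest closed set exists because the topology has a countable base. The two inclusions come from the two parts of the following statement about a single equation.

\begin{theorem}\label{thE}
Let $\mu$ be a finite $\R^m$-valued measure and let $A\in\Pb$.
\begin{enumerate}
\item[(a)] If $A\mu\in\Pb L^1$, then for $|\mu|_s$-a.e.\ $x$ and every $\xi\in\Gamma_{|\mu|}(x)$,
\[
\liminf_{\lambda\to\infty}|a(x,\lambda\xi)\omega(x)|=0 .
\]
\item[(b)] If for $|\mu|_s$-a.e.\ $x$ the function $a(x,\cdot)\omega(x)$ vanishes on some open cone containing $\Gamma_{|\mu|}(x)$, then $A\mu\in\Pb L^1$.
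\end{enumerate}
\end{theorem}

\begin{rem}\
\begin{enumerate}
\item By Theorem \ref{thG} and compactness of the sphere, the projection of $\WFb(\mu)$ on the first and third variables is the smallest closed set containing $\{x\}\times\R^*\omega(x)$ for $|\mu|_s$-a.e.\ $x$. This turns the theorem of \cite{BB} into an equality.
\item For $m=1$, part (b) shows that $A$ in Definition \ref{defWF} can be taken classical. The only change from \eqref{BBdef} is then that the right-hand side is a series, with multipliers in $S^0$.
\item The set of frequencies in \eqref{every} cannot be enlarged for Riesz products (Proposition \ref{riesz}). In general, however, the equality in Theorem \ref{main} is false for the original set $WF_{L^1}$ (Proposition \ref{small}), and we do not obtain a general formula for that set.
\item Rough symbols are proposed in \cite[Remark 1.3]{BB}. Some restriction such as \eqref{class} is necessary (Proposition \ref{large}).
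\end{enumerate}
\end{rem}

\subsection{Consequences}
In the theorem of De Philippis and Rindler, the union of the kernels of the symbol can be replaced by an intersection over a cone which depends neither on the equation nor on the polar.

\begin{corol}\label{corDR}
Let $\mu$ be tempered, and let $\mathcal A$ be a matrix of classical pseudodifferential operators of order $s$, with principal symbol $a_s$. If $\mathcal A\mu=0$, then
\[
\omega(x)\in\bigcap_{\xi\in\Gamma_{|\mu|}(x)}\ker a_s(x,\xi)\qquad\text{for $|\mu|_s$-a.e.\ }x .
\]
\end{corol}

Banica and Burq ask whether the results of \cite{ADHR} have a microlocal interpretation. The next two statements give one. We write $\pi_V$ for the orthogonal projection on a linear subspace $V$.

\begin{theorem}\label{thP}
Let $\sigma\neq0$ be a finite positive measure and $1\le k\le d$. For every $k$-plane $V$, the image under $\pi_V$ of the restriction of $\sigma$ to $\{x:\Gamma_\sigma(x)\cap V=\varnothing\}$ is absolutely continuous on $V$. If $E$ is a Borel set with $\mathcal H^k(\pi_VE)=0$ for a dense set of $k$-planes $V$, then $\Gamma_\sigma(x)$ meets every $k$-plane for $\sigma$-a.e.\ $x\in E$.
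\end{theorem}

Thus on such a set $E$ the frequency in the theorem of \cite{BB} can be found in every $k$-plane.

\begin{corol}\label{corR}
Let $1\le k<d$, let $E$ be a Borel set with $0<\mathcal H^k(E)<\infty$, and let $\sigma=1_E\mathcal H^k$. Then $E$ is $k$-rectifiable if and only if $\Gamma_\sigma(x)$ misses some $k$-plane for $\sigma$-a.e.\ $x$. In that case $\Gamma_\sigma(x)=(T_xE)^\perp\setminus\{0\}$ for $\sigma$-a.e.\ $x$.
\end{corol}

\subsection{Sketch of the proof of Theorem \ref{main}}
Theorem \ref{thG}(ii) belongs to a line of quadratic criteria for absolute continuity which starts with Kakutani \cite{Ka}; see \cite{Pe} for Riesz products and \cite{FKP,Or} for square functions. The point here is that such a criterion holds separately in each direction.

To prove Theorem \ref{thE}(a) we observe a random point through noise of decreasing size, as in stochastic localisation \cite{EM}. A martingale estimate allows us to freeze all Borel coefficients with square summable errors, and we then divide by the frozen symbol. For first order differential operators, closely related quadratic bounds were obtained with the heat flow by Gennaioli and Rindler \cite{GR} and by De Philippis, Gennaioli, Pigati and Rindler \cite[Section 3]{DGPR}. We use noise with polynomial tails, which dominates the kernels of frequency cut-offs.

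The converse is proved by duality, following the scheme of the theorems of Henkin and Valskii on the ball \cite[Chapter 9]{Ru}. The main step is an energy estimate for test functions. The square function is only finite almost everywhere, so a stopping argument is needed, and it must preserve frequency localisation. We use products of band-limited functions for this; products of a similar kind appear in \cite{BoBr}.

Section \ref{secEx} contains the examples. Theorems \ref{thG}, \ref{main}, \ref{thE} and \ref{thP} are proved in Section \ref{secProof}, and the corollaries in Section \ref{secCor}. Section \ref{secPsi} contains three lemmas on $\Pb$ whose proofs are independent of the other sections.

\smallskip\noindent\emph{Notation.} The spectrum of a distribution is the support of its Fourier transform. We use without comment that
\[
|\nabla w|\le Cw,\qquad w(x+z)\le C\langle z\rangle^Mw(x),\qquad w*w\le Cw .
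\]
Given $\delta>0$, convolving $w$ with a Schwartz probability density with spectrum in $B(0,\delta)$ gives a probability density $\tilde w$ such that
\begin{equation}\label{wt}
C^{-1}w\le\tilde w\le Cw,\qquad|\nabla\tilde w|\le C\tilde w,\qquad \supp\widehat{\tilde w}\subset B(0,\delta).
\end{equation}

\section{Examples}\label{secEx}
The measures in this section are scalar, and we omit the third variable.

Let $\rho$ be the density \eqref{wt} for $M=d+1$ and $\delta=1$. Let $0\le c_j\le\frac12$, and let $\xi_j\in\R^d$ satisfy $|\xi_1|\ge10$ and $10\le|\xi_{j+1}|/|\xi_j|\to\infty$. Put
\[
R_j(x)=\rho(x)\prod_{i\le j}(1+c_i\cos\xi_i\cdot x).
\]
The spectrum of $R_j-R_{j-1}$ lies within distance $r_j=1+\sum_{i<j}|\xi_i|$ of $\pm\xi_j$, with $r_j\le|\xi_j|/9$ and $r_j=o(|\xi_j|)$. Hence $R_j$ converges weakly to a probability measure $\sigma$.

\begin{prop}\label{riesz}
Let $\Gamma$ be the set of $\xi\neq 0$ such that $\sum_{\xi_j\in U\cup-U}c_j^2=\infty$ for every open cone $U\ni\xi$. Then $\Gamma_\sigma(x)=\Gamma$ for every $x$, and
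\[
WF_{L^1}(\sigma)=\WFb(\sigma)=\supp\sigma\times\Gamma .
\]
\end{prop}

\begin{proof}
Let $\psi\in C_c^\infty(U)$. For large $n$, $v_n$ vanishes unless $2^n$ is comparable to $|\xi_j|$ for some $\xi_j\in U\cup-U$. In that case $\psi(2^{-n}D)\sigma=\psi(2^{-n}D)(c_j\cos(\xi_j\cdot x)\sigma^j)$, where $\sigma^j\le2\sigma$ is the product without its $j$-th factor. So $|v_n|\le Cc_j$, and $\Gamma_\sigma(x)\subseteq\Gamma$.

Let now $\xi\in\Gamma\cap U$, where $U\cap-U=\varnothing$. Choose an open cone $U'\ni\xi$ and $\psi\in C_c^\infty(U)$ equal to $1$ near the closure of $U'\cap\{1\le|\cdot|\le2\}$. If $j$ is large, $\xi_j\in U'\cup-U'$ and $2^n\le|\xi_j|<2^{n+1}$, then $|\psi(2^{-n}D)\sigma|=c_jR_{j-1}/2$. A translation by $2^{-n}z$ multiplies the $i$-th factor of $R_{j-1}$ by at most $\min(3,1+2\cdot10^{i-j}|z|)$. Thus $R_{j-1}(y+2^{-n}z)\le C\langle z\rangle^{d+2}R_{j-1}(y)$. Taking $M=2d+3$ and $\delta=\frac12$ in \eqref{wt}, we get
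\[
w_{[n]}*\sigma\le C\tilde w_{[n]}*\sigma=C\tilde w_{[n]}*R_{j-1}\le CR_{j-1}.
\]
So $|v_n|\ge c_j/C$ everywhere, and $\xi\in\Gamma_\sigma(x)$.

Theorems \ref{thG} and \ref{main} now give the formula for $\WFb(\sigma)$. It remains to show that $WF_{L^1}(\sigma)$ contains no frequency $\xi\notin\Gamma$. Take $U\ni\xi$ for which the series converges, and let $\sigma'$ be the product without the factors with $\xi_j\in U\cup-U$. Finite products of the omitted factors have squared norm $\prod(1+c_j^2/2)\le C$ in $L^2(\sigma')$, so $\sigma\ll\sigma'$. We can therefore write $\sigma=\sum_lg_l\sigma'$ with $\hat g_l\in C_c^\infty$ and $\sum_l\|g_l\sigma'\|<\infty$. Let $\chi$ be a classical multiplier, elliptic at $\xi$ and supported in a closed subcone of $U$. Its support meets the spectrum of $g_l\sigma'$ in a bounded set. Hence $\chi(D)(g_l\sigma')=\chi(D)f_l$, where $f_l$ is a smooth frequency truncation of $g_l\sigma'$ and $\|f_l\|_1\le C\|g_l\sigma'\|$. Thus $\chi(D)\sigma=\chi(D)\sum_lf_l$, which is of the form \eqref{BBdef}.
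\end{proof}

The next example shows that even the theorem of \cite{BB} fails if \eqref{class} is replaced by uniform symbol bounds.

\begin{prop}\label{large}
There are a singular probability measure $\sigma$, a function $f\in L^1$ and a Borel symbol $q$, with $\sup_y\|q(y,\cdot)\|_k<\infty$ for all $k$, such that $\hat\sigma(\xi)=\int e^{-iy\cdot\xi}q(y,\xi)f(y)\,dy$.
\end{prop}

\begin{proof}
Let $N_0=0$, $N_l=N_{l-1}+4^l$, and $c_j=2^{-l}$ for $N_{l-1}<j\le N_l$. Since $\sum c_j^2=\infty$, the Riesz product $\sigma$ is singular, by Proposition \ref{riesz} and Theorem \ref{thG}. Set
\[
f=\rho+\sum_{l\ge1}2^{-l}R_{N_l},\qquad f_j=\frac{c_j\cos\xi_j\cdot x}{1+c_j\cos\xi_j\cdot x}\,R_{N_l}\quad(N_{l-1}<j\le N_l).
\]
Then $|f_j|\le2f$. If $\kappa\in C_c^\infty(\{\frac13<|\xi|<3\})$ equals $1$ for $\frac12\le|\xi|\le2$, then $\kappa(D/|\xi_j|)f_j=R_j-R_{j-1}$. We take $q(y,\xi)=f(y)^{-1}\bigl(\rho(y)+\sum_jf_j(y)\kappa(\xi/|\xi_j|)\bigr)$.
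\end{proof}

On the other hand, finite sums of classical operators are not enough for the converse.

\begin{prop}\label{small}
There is a probability measure $\sigma$ on $\R^2$ such that $\WFb(\sigma)\subseteq\{\xi_1=0\}$, while $(x_0,e_1)\in WF_{L^1}(\sigma)$ for every $x_0\in\supp\sigma$, where $e_1=(1,0)$.
\end{prop}

\begin{proof}
For $j\ge2$ let $\lambda_j=2^{4^j}$, and let $t_j-1$ be the exponent of $2$ in $j$. Let $\epsilon_j\in\{0,1\}$ be independent, with $\mathbb P(\epsilon_j=1)=1/j$. With $\rho$ as above in dimension one, put
\[
\nu_\epsilon=\rho(x_1)\prod_j(1+\epsilon_j\cos\lambda_jx_1),\qquad y_\epsilon=\sum_j\epsilon_jt_j/\lambda_j,\qquad\sigma=\E[\nu_\epsilon\otimes\delta_{y_\epsilon}].
\]

\emph{Step 1: The singular frequencies.} Let $\psi\in C_c^\infty(\{\xi_1\ne0\})$. For large $n$, $v_n$ vanishes unless $2^n$ is comparable to some $\lambda_j$. In that case only $\sigma^j=\E[\epsilon_j\,\nu_\epsilon\otimes\delta_{y_\epsilon}]$ contributes to $\psi(2^{-n}D)\sigma$. Changing $\epsilon_j$ from $1$ to $0$ shows that $\sigma^j$ is at most $2/(j-1)$ times the translate of $\sigma$ by $(0,t_j/\lambda_j)$. So $|v_n|\le Ct_j^M/j$, which is square summable in $j$ because $t_j\le1+\log_2j$. Hence $\Gamma_\sigma(x)\subseteq\{\xi_1=0\}$ for every $x$, and Theorem \ref{main} gives the first assertion.

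\emph{Step 2: The test functions.} Suppose that \eqref{BBdef} holds at $(x_0,e_1)$, with $x_0\in\supp\sigma$. Write the operators as in \eqref{right}, with symbols $a,q_1,\dots,q_N$. Below, $q$ is any of these symbols and $q_0$ is its principal part. Choose $\delta>0$ such that $a_0(c,(1,v))\ne0$ for $|c-x_0|\le2\delta$ and $|v|\le\delta$. For $1\le t\le N+1$ choose $G_t\in C_c^\infty(-\delta,\delta)$ with $\hat G_t(s)=1_{s=t}$ for $s=0,\dots,N+1$. For $|c-x_0|\le2\delta$ set
\[
G^c(v)=\frac{\sum_t\alpha_tG_t(v)}{a_0(c,(1,v))},\qquad F^c_q(s)=\int e^{-isv}q_0(c,(1,v))G^c(v)\,dv .
\]
Here $\alpha\in\mathbb C^{N+1}$ solves the $N$ linear equations $F^c_{q_i}(0)=0$, and is normalised by $\max_t|\alpha_t|=\alpha_{t(c)}=1$ for some index $t(c)$. The functions $F_q^c$ are bounded in $\mathcal S(\R)$ and all vanish at $0$, while $F_a^c(t(c))=1$. Fix also $H\in C_c^\infty(-1,1)$ with $\hat H\ge0$ and $\sum_{l\in\Z}\hat H(\cdot-l)=1$.

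Let $L$ be large, $r=\lambda_L^{-1/2}=\lambda_{L-1}^{-2}$, and $y_\epsilon^L=\sum_{j<L}\epsilon_jt_j/\lambda_j$. The possible values of $y^L_\epsilon$ form a set $\mathcal Y$ of at most $2^L$ points, with gaps at least $r^{1/2}/2$. Let $c$ range over $(r\Z\times\mathcal Y)\cap B(x_0,2\delta)$, let $J_c=\{L\le j<2L:\ t_j=t(c)\}$, and put
\[
g(\xi)=\sum_c\sum_{j\in J_c}\frac r{\lambda_j}H(r(\xi_1-\lambda_j))\,G^c(\xi_2/\lambda_j)\,e^{ic\cdot(\xi-\lambda_je_1)} .
\]
With $K_q(x)=\int e^{-ix\cdot\xi}q(x,\xi)g(\xi)\,d\xi$, the equation gives
\begin{equation}\label{tested}
\int K_a\,d\sigma=\sum_i\int K_{q_i}f_i\,dx .
\end{equation}
Substitute $\xi=(\lambda_j+u/r,\lambda_jv)$. Then $q(x,\xi)-q_0(c,(1,v))=O(r+|x-c|)$, and the same holds for all derivatives in $(u,v)$. Integrating by parts, the replacement of $q(x,\xi)$ by $q_0(c,(1,v))$ changes each term by $O(r\langle(x-c)/r\rangle^{-3})$. Therefore
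\begin{equation}\label{Kq}
K_q(x)=\sum_c\hat H\Bigl(\frac{x_1-c_1}r\Bigr)\sum_{j\in J_c}e^{-i\lambda_jx_1}F_q^c(\lambda_j(x_2-c_2))+O(Lr).
\end{equation}
Since $F_q^c(0)=0$ and the $\lambda_j$ are lacunary, the inner sum is $O(\langle\lambda_L(x_2-c_2)\rangle^{-2})$. So $K_q$ is bounded uniformly in $L$ and tends to $0$ locally in Lebesgue measure. The right-hand side of \eqref{tested} tends to $0$.

\emph{Step 3: The contradiction.} On the line $x_2=y_\epsilon$, the terms of \eqref{Kq} with $c_2\ne y_\epsilon^L$ add up to $o(1)$. For $j\ge L$ and $|\eta|\le1/r$ we have $\hat\nu_\epsilon(\lambda_j+\eta)=\frac12\epsilon_j\hat\nu_\epsilon(\eta)$, and $\hat\nu_\epsilon(\eta)$ depends only on $(\epsilon_i)_{i<L}$. Hence so does $m_c=\int\hat H((x_1-c_1)/r)\,d\nu_\epsilon\ge0$, and
\[
\int K_a\,d\sigma=\frac12\,\E\sum_{c:\,c_2=y_\epsilon^L}m_c\sum_{j\in J_c}\epsilon_jF^c_a(\lambda_j(y_\epsilon-y_\epsilon^L))+o(1).
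\]
Let $j^*$ be the first $j\ge L$ with $\epsilon_j=1$. The term of index $j$ in the inner sum equals $1_{j=j^*}+O(r)$. For $L\le j<2L$ we have $\mathbb P(j^*=j)=\frac{L-1}{j(j-1)}\ge\frac1{8L}$, and $\#J_c\ge2^{-N-1}L-1$. As $j^*$ is independent of $(\epsilon_i)_{i<L}$, we obtain
\[
\liminf_{L\to\infty}\ \mathrm{Re}\int K_a\,d\sigma\ge2^{-N-5}\sigma(B(x_0,\delta))>0 ,
\]
which contradicts Step 2.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secProof}

\subsection{Preliminaries}\label{secPre}
The quantity $(S_{\psi,M}\sigma(x))^{1/2}$ is subadditive in $\psi$. By a partition of unity, an open cone $U$ misses $\Gamma_\sigma(x)$ if and only if $S_{\psi,M}\sigma(x)<\infty$ for all $\psi\in C_c^\infty(U)$ and all $M$. If $\psi$ is multiplied by a smooth function, the new $|v_n|$ is at most $K_{[n]}*|v_n|$ for a rapidly decreasing $K\ge0$. By the Cauchy--Schwarz inequality, $S_{\psi,M}\sigma$ is then multiplied by at most a constant. So it is enough to test an exhausting sequence of cut-offs, and $\{x:\Gamma_\sigma(x)\cap U=\varnothing\}$ is a Borel set.

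Fix $M$. For $l\ge0$ we have
\begin{equation}\label{conv}
\int\min(1,|z|)\,w(x-z)\,w_{[l]}(z)\,dz\le C2^{-l/2}w(x).
\end{equation}
Indeed, for $|z|\le1$ we use $w(x-z)\le Cw(x)$ and $\int|z|^{1/2}w_{[l]}=C2^{-l/2}$. For $|z|>1$ we use $w_{[l]}(z)\le C2^{-l}w(z)$. Since $w(x-z)\le w(x)+C\min(1,|z|)w(x-z)$, it follows that $w*w_{[l]}\le(1+C2^{-l/2})w$. Hence
\begin{equation}\label{conv2}
w*w_{[1]}*\dots*w_{[l]}\le Cw\qquad\text{uniformly in }l .
\end{equation}

Let $Z_0,Z_1,\dots$ be independent random vectors with density $w$, and let
\[
W_n=\sum_{l\ge n}2^{n-l}Z_l=Z_n+\tfrac12W_{n+1}.
\]
The series converges almost surely because $\E|Z_0|^{1/2}<\infty$. All the $W_n$ have the same density $p$, which is the convolution of $w$ with a probability measure. Together with \eqref{conv2}, this gives $C^{-1}w\le p\le Cw$ and $|\nabla p|\le Cp$.

\begin{lemma}\label{zeroone}
We have $S_{\psi,M}\sigma(x)<\infty$ if and only if $\sum_n|v_n(x+2^{-n}W_n)|^2<\infty$ almost surely.
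\end{lemma}

\begin{proof}
Let $\alpha_n=w_{[n]}*|v_n|^2(x)$. The random series has expectation at most $C\sum\alpha_n$, which gives one implication. For the other, put $\eta_n=|v_n(x+2^{-n}W_n)|^2\,1_{|W_{n+1}|\le1}$. These variables are uniformly bounded, and the expectation of $\eta_n$ given $(Z_l)_{l>n}$ is comparable to $\alpha_n1_{|W_{n+1}|\le1}$. So $T_N=\sum_{n\le N}\eta_n$ and $A_N=\sum_{n\le N}\alpha_n$ satisfy
\[
\E T_N\ge cA_N,\qquad\E T_N^2\le C(A_N+A_N^2).
\]
If $A_N\to\infty$, the Paley--Zygmund inequality shows that $T_N\to\infty$ with positive probability.
\end{proof}

\subsection{The martingale argument}
Let $\tau$ be a probability measure, and let $X$ have law $\tau$ and be independent of the $Z_l$. Put $Y_n=X+2^{-n}W_n$, and let $\F_n$ be the $\sigma$-algebra generated by $Y_0,\dots,Y_n$. Since $Y_l-Y_{l+1}=2^{-l}Z_l$, it is also generated by $Y_n$ and $(Z_l)_{l<n}$. The latter variables are independent of $(X,Y_n)$. Hence the law of $X$ given $\F_n$ is proportional to $p_{[n]}(Y_n-x)\,d\tau(x)$. For a bounded Borel function $h$ we get
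\begin{equation}\label{post}
h^n:=\E[h(X)\mid\F_n]=\frac{p_{[n]}*(h\tau)}{p_{[n]}*\tau}(Y_n).
\end{equation}
As $Y_n\to X$, the martingale $h^n$ converges to $h(X)$ almost surely and in $L^2$.

\begin{lemma}\label{freeze}
Let $|h|\le1$. There are random variables $e_n(h)\ge0$, with $\E\sum_ne_n(h)^2\le C(d,M)$, such that almost surely, for all $n$ and all Schwartz functions $K$,
\[
\bigl|K_{[n]}*(h\tau)(Y_n)-h^n\,K_{[n]}*\tau(Y_n)\bigr|\le e_n(h)\,\Bigl\|\frac{|K|+|\nabla K|}{w}\Bigr\|_\infty\,w_{[n]}*\tau(Y_n).
\]
\end{lemma}

\begin{proof}
By separability it suffices to treat one $K$, provided $e_n(h)$ does not depend on it. We may assume $|K|+|\nabla K|\le w$. Then $\phi=K/p$ and its gradient are bounded by a constant. Let $\Delta_l=h^{l+1}-h^l$. The difference to be estimated, divided by $p_{[n]}*\tau(Y_n)$, equals
\[
\E\bigl[(h(X)-h^n)\phi(W_n)\mid\F_n\bigr]=\sum_{l\ge n}\E\bigl[\Delta_l\,\bigl(\phi(W_n)-\phi(2^n(Y_n-Y_l))\bigr)\mid\F_n\bigr].
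\]
The subtracted terms contribute nothing because they are $\F_l$-measurable. The two arguments of $\phi$ differ by $2^{n-l}W_l$, so the two values differ by at most $C\theta_{n,l}$, where $\theta_{n,l}=\min(1,2^{n-l}|W_l|)$.

For $l>n$, the vectors $W_n-2^{n-l}W_l$ and $2^{n-l}W_l$ are independent, with densities at most $Cw$ and $Cw_{[l-n]}$ by \eqref{conv2}. Thus \eqref{conv} gives $\E[\theta_{n,l}\mid W_n]\le C2^{(n-l)/2}$, and this is trivial for $l=n$. Conditioning also on $X$ and $(Z_i)_{i<n}$ changes nothing, by independence. As $\theta_{n,l}\le1$, it follows that $\E[\theta_{n,l}^2\mid\F_n]\le C2^{(n-l)/2}$. By the Cauchy--Schwarz inequality we may take
\[
e_n(h)=C\sum_{l\ge n}2^{(n-l)/4}\,\E\bigl[|\Delta_l|^2\mid\F_n\bigr]^{1/2}.
\]
Finally $\E\sum_ne_n(h)^2\le C\sum_l\E|\Delta_l|^2\le C$.
\end{proof}

By Fubini's theorem, a property which holds almost surely also holds, for $\tau$-a.e.\ $x$, almost surely in $(Z_l)$ with $X=x$. We use this for countably many $h$ and all integers $M>d$. The exceptional set of points $x$ then does not depend on $\psi$.

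\begin{proof}[Proof of Theorem \ref{thG}(i)]
The cones do not change when a measure is multiplied by a constant. Comparing both measures with their sum, it suffices to prove that $\Gamma_{h\tau}(x)=\Gamma_\tau(x)$ for $\tau$-a.e.\ $x$ with $h(x)>0$, when $0\le h\le1$. For such $x$, almost surely, $h^n\to h(x)>0$ and $(e_n(h))\in\ell^2$. By \eqref{post}, $w_{[n]}*(h\tau)(Y_n)$ is comparable to $h^n\,w_{[n]}*\tau(Y_n)$. Lemma \ref{freeze} with $\hat K=\psi$ now shows that $(v_n(Y_n))$ is in $\ell^2$ for the measure $h\tau$ if and only if it is in $\ell^2$ for $\tau$. We conclude by Lemma \ref{zeroone}.
\end{proof}

We have $\sigma_a\ll\sigma$ and $\sigma_a\ll\tilde w\,dx$, and the cones of $\tilde w\,dx$ are empty because its spectrum is compact. So we have also proved
\begin{equation}\label{acempty}
\Gamma_\sigma(x)=\varnothing\qquad\text{for $\sigma_a$-a.e.\ }x .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thE}(a)]
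Let $A\mu=Qf$ and $\tau=|\mu|+|f|\,dx$. We may assume that $\tau$ has mass one. Merging the two series and renaming the multipliers, the equation becomes
\begin{equation}\label{merged}
\sum_ia_i(D)(h_i\tau)=0,\qquad|h_i|\le1,\qquad\sum_i\|a_i\|_k<\infty\text{ for all }k.
\end{equation}
For $|\mu|_s$-a.e.\ $x$ we have $\sum_ih_i(x)a_i(\xi)=a(x,\xi)\omega(x)$ and $\Gamma_\tau(x)=\Gamma_{|\mu|}(x)$. Moreover, for every $M$, almost surely with $X=x$,
\[
h_i^n\to h_i(x)\text{ for all }i,\qquad\Bigl(\sum_i\|a_i\|_M\,e_n(h_i)\Bigr)_n\in\ell^2 .
\]
The last property follows from Lemma \ref{freeze} and Minkowski's inequality.

Fix such an $x$, and suppose that $\liminf_{\lambda\to\infty}|a(x,\lambda\xi_0)\omega(x)|>0$. By the symbol estimates, $|a(x,\xi)\omega(x)|$ is bounded below for large $\xi$ in an open cone $U\ni\xi_0$. Fix $\psi\in C_c^\infty(U)$, an integer $M>d$, and a realisation of $(Z_l)$ with the properties above. The frozen symbols $c_n=\sum_ih_i^na_i$ converge to $a(x,\cdot)\omega(x)$ in $S^0$. So for large $n$ the functions $\chi_n(\xi)=\psi(\xi)/c_n(2^n\xi)$ are bounded in $C_c^\infty(U)$. Define $K^{i,n}$ by $\widehat{K^{i,n}}(\xi)=\chi_n(\xi)a_i(2^n\xi)$. Then
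\[
|K^{i,n}|+|\nabla K^{i,n}|\le C\|a_i\|_M\,w,\qquad\sum_ih_i^n\widehat{K^{i,n}}=\psi .
\]
Applying $\chi_n(2^{-n}D)$ to \eqref{merged} gives $\sum_iK^{i,n}_{[n]}*(h_i\tau)=0$. We evaluate this at $Y_n$. By Lemma \ref{freeze},
\[
|\psi(2^{-n}D)\tau(Y_n)|\le C\sum_i\|a_i\|_M\,e_n(h_i)\;w_{[n]}*\tau(Y_n).
\]
So the random series of Lemma \ref{zeroone} converges almost surely, and $S_{\psi,M}\tau(x)<\infty$. Hence $\xi_0\notin\Gamma_\tau(x)$.
\end{proof}

\subsection{The duality argument}
Given $k\ge d+1$ and $\eps>0$, a \emph{$(k,\eps)$-remainder} is a distribution
\begin{equation}\label{remainder}
\sum_iq_i(D)(h_i\tau),\qquad q_i\in S^0,\quad|h_i|\le1,\quad\|\tau\|\sum_i\|q_i\|_k\le\eps,
\end{equation}
where $\tau$ is a finite positive measure. By Lemma \ref{closed}, a distribution belongs to $\Pb L^1$ as soon as, for all $k$ and $\eps$, it differs from an element of $\Pb L^1$ by a $(k,\eps)$-remainder.

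\begin{prop}\label{core}
Let $\sigma\ne0$ be a finite positive measure, $U$ an open cone and $E=\{x:\Gamma_\sigma(x)\cap U=\varnothing\}$. Let $\kappa\in C_c^\infty(U)$ be real, and let $h$ be a bounded Borel function vanishing outside $E$. Then
\[
\sum_{n\ge0}\kappa(2^{-n}D)(h\sigma)\in\Pb L^1 .
\]
\end{prop}

\begin{proof}
By a partition of unity we may assume that $\supp\kappa\subset B(\xi_0,\delta)$, where $\delta\le\min(1,|\xi_0|)/20$ and
\[
T:=\{t\xi_0:\tfrac12\le t\le1\}+\overline B(0,4\delta)\subset U .
\]
Choose $\psi\in C_c^\infty(U)$ equal to $1$ on $T$. Fix $k$, take $M>2(k+d)$, define $v_n$ by \eqref{sq}, and put $\sigma_n=w_{[n]}*\sigma$. By Parseval's identity,
\begin{equation}\label{pars}
\Bigl|\int\overline F\,d\sigma\Bigr|=\Bigl|\int\overline F\,v_n\sigma_n\,dx\Bigr|\le\int|F|\,|v_n|\,\sigma_n\,dx
\end{equation}
for every continuous integrable $F$ with spectrum in $2^nT$.

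\smallskip
\emph{Step 1: The weights.} With $\tilde w$ as in \eqref{wt}, set
\[
G_n=c\,\tilde w_{[n]}*|v_n|^2,\qquad\zeta_n=\prod_{l=0}^n(1-G_l),\qquad\zeta_n=1\text{ for }n<0,
\]
where $c>0$ is so small that $G_n\le\frac12$ for all $n$. The spectrum of $\zeta_n$ lies in $B(0,2^{n+1}\delta)$. The sequence $\zeta_n$ decreases to a function $\zeta_\infty$, which is positive on $E$ because $\sum G_n\le CS_{\psi,M}\sigma<\infty$ there. Since $|\nabla G_l|\le C2^l$, we have $|\nabla\log\zeta_n|\le C2^n$.

We claim that, for uniformly bounded Borel functions $H_n\ge0$,
\begin{equation}\label{swap}
\sum_{n\ge0}\int\zeta_nH_n\sigma_n\,dx\le C\sum_{n\ge0}\int\zeta_n\,(w_{[n]}*H_n)\,d\sigma+C\sup_n\|H_n\|_\infty .
\end{equation}
The left-hand side equals $\sum_n\iint(\zeta_nH_n)(x+2^{-n}z)\,w(z)\,dz\,d\sigma(x)$. Let $l=l(z)\ge0$ be the least integer with $|z|\le2^l$. Then
\[
\zeta_n(x+2^{-n}z)\le\zeta_{n-l}(x+2^{-n}z)\le C\zeta_{n-l}(x)=C\zeta_n(x)+C(\zeta_{n-l}-\zeta_n)(x).
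\]
As $\sum_n(\zeta_{n-l}-\zeta_n)\le l$ and $\int l(z)w(z)\,dz<\infty$, the claim follows.

We apply it to $H_n=|v_n|^2$. Since $\sum\zeta_nG_n\le\sum(\zeta_{n-1}-\zeta_n)\le1$, the numbers
\[
\mathcal D_N=\sum_{n\ge N}\int\zeta_n|v_n|^2\sigma_n\,dx
\]
are finite and tend to $0$ as $N\to\infty$.

\smallskip
\emph{Step 2: The energy estimate.} Let $N\ge0$ and $\hat\phi\in C_c^\infty(\R^d)$. Put $\phi_n=\kappa(2^{-n}D)\phi$ for $n\ge N$, and $\phi_n=0$ for $n<N$. Only finitely many $\phi_n$ are non-zero. Define functions in $C_0(\R^d;\ell^2(\Z^d))$ by
\[
\Phi_n(x)=\bigl(w(z)^{1/2}\phi_n(x+2^{-n}z)\bigr)_{z\in\Z^d},\qquad P_n=\sum_{l\le n}\Phi_l,\qquad\Phi=\sum_n\Phi_n .
\]
We shall show that, with $C$ independent of $N$ and $\phi$,
\begin{equation}\label{energy}
\sup_x|\Phi(x)|\le1\quad\Longrightarrow\quad\mathcal E:=\sum_n\int\zeta_n|\Phi_n|^2\sigma_n\,dx\le C .
\end{equation}

Let $\varphi\in C_c^\infty$ equal $1$ for $|\xi|\le|\xi_0|+\delta$ and $0$ for $|\xi|\ge2(|\xi_0|-\delta)$. Then $P_n=\varphi(2^{-n}D)\Phi$, so $P_n$ and $\Phi_n$ are uniformly bounded. Next, choose $\hat K\in C_c^\infty(B(\xi_0,1))$ equal to $1$ on $B(\xi_0,\delta)$. Poisson's summation formula gives
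\[
\phi_n(x+2^{-n}y)=\sum_{z\in\Z^d}K(y-z)\,\phi_n(x+2^{-n}z).
\]
Using $\sum_zw(z)w(y-z)\le Cw(y)$, and then this formula with the Cauchy--Schwarz inequality, we get
\[
w_{[n]}*|\Phi_n|^2(x)\le C\int w(y)|\phi_n(x+2^{-n}y)|^2\,dy\le C|\Phi_n(x)|^2 .
\]
Hence \eqref{swap} yields $\mathcal E\le C+C\sum_n\int\zeta_n|\Phi_n|^2\,d\sigma$. We now write
\[
|\Phi_n|^2=|P_n|^2-|P_{n-1}|^2-2\,\mathrm{Re}\,\langle\Phi_n,P_{n-1}\rangle ,
\]
the scalar product being linear in its first argument. Summation by parts gives
\[
\sum_n\zeta_n(|P_n|^2-|P_{n-1}|^2)=\sum_n(\zeta_n-\zeta_{n+1})|P_n|^2+\zeta_\infty|\Phi|^2\le C .
\]
For $l<n$, the integrable function $\zeta_n\langle\Phi_n,\Phi_l\rangle$ has its spectrum in the ball with centre $(2^n-2^l)\xi_0$ and radius $2^{n+2}\delta$, hence in $2^nT$. So \eqref{pars} applies to $\zeta_n\langle\Phi_n,P_{n-1}\rangle$, and
\[
\mathcal E\le C+C\sum_n\int\zeta_n|\Phi_n|\,|v_n|\,\sigma_n\,dx\le C+C(\mathcal D_0\,\mathcal E)^{1/2}.
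\]
As $\mathcal E$ is finite, \eqref{energy} follows.

\smallskip
\emph{Step 3: The Hahn--Banach argument.} Put $\Lambda(\Phi)=\int\overline{\sum_n\phi_n}\;h\,d\sigma$. This depends only on $\Phi$, through its coordinate $z=0$. Assume $\sup|\Phi|\le1$, and let $\eta>0$. Since $\zeta_\infty>0$ on $E$, we have $h/\zeta_\infty\in L^1(\zeta_\infty\sigma)$. So there is $b$, with $\hat b\in C_c^\infty$, such that $\|h-b\zeta_\infty\|_{L^1(\sigma)}\le\eta$. Take $N$ so large that the spectrum of $b$ lies in $B(0,2^N\delta)$. We have
\[
\zeta_\infty\sum_n\phi_n=\sum_n\zeta_n\phi_n-\sum_{l\ge N}(\zeta_l-\zeta_{l+1})\sum_{n\le l}\phi_n .
\]
The last term is bounded by $C(\zeta_N-\zeta_\infty)$, and $\overline b\,\zeta_n\phi_n$ has its spectrum in $2^nT$. By \eqref{pars} and \eqref{energy},
\[
|\Lambda(\Phi)|\le C\eta+C\|b\|_\infty\Bigl(\mathcal D_N^{1/2}+\int(\zeta_N-\zeta_\infty)\,d\sigma\Bigr).
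\]
Fix $N$ so large that the right-hand side is at most $2C\eta$.

By the Hahn--Banach theorem, $\Lambda$ extends to an antilinear form of norm at most $2C\eta$ on $C_0(\R^d;\ell^2)$. This form is given by an $\ell^2$-valued measure, which we write as $(h_z)_{z\in\Z^d}\,\tau$ with $\sum_z|h_z|^2\le1$, $\tau\ge0$ and $\|\tau\|\le2C\eta$. Since $\phi$ is arbitrary,
\[
\sum_{n\ge N}\kappa(2^{-n}D)(h\sigma)=\sum_zq_z(D)(h_z\tau),\qquad q_z(\xi)=w(z)^{1/2}\sum_{n\ge N}\kappa(2^{-n}\xi)e^{-i2^{-n}z\cdot\xi}.
\]
We have $\sum_z\|q_z\|_k\le C\sum_z\langle z\rangle^{k-M/2}\le C$, uniformly in $N$. For small $\eta$ this is therefore a $(k,\eps)$-remainder. The terms with $n<N$ are in $L^1$, and Lemma \ref{closed} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}(b)]
Let $\sigma=|\mu|$, write $A$ as in \eqref{class}, and put $h_i=b_i\omega$. Consider the cones over finite unions of sets from a countable base of the sphere. For each such cone choose an exhausting sequence of real smooth cut-offs, homogeneous of degree $0$ and supported in closed subcones. This gives countably many pairs $(U_l,\chi_l)$. By the hypothesis, \eqref{acempty} and compactness, for $\sigma$-a.e.\ $x$ there is $l$ such that
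\[
\Gamma_\sigma(x)\cap U_l=\varnothing,\qquad(1-\chi_l(\xi))\,a(x,\xi)\omega(x)=0\quad\text{for all }\xi\neq0 .
\]
Let $E_l$ be the Borel set where $l$ is the first such index, and let $u_l=A(1_{E_l}\mu)$. By \eqref{right}, $\hat u_l=\chi_l\hat u_l$.

Take a real $\theta\in C_c^\infty$ equal to $1$ near $0$. Then $q_l=(1-\theta)\chi_l$ equals $\sum_{n\ge0}\kappa(2^{-n}\cdot)$, with $\kappa=(\theta(\cdot/2)-\theta)\chi_l\in C_c^\infty(U_l)$, and
\[
u_l=\theta(D)u_l+\sum_ia_i(D)q_l(D)(h_i1_{E_l}\sigma).
\]
The first term is in $L^1$. Each term of the series is in $\Pb L^1$ by Proposition \ref{core}, and a distant tail of the series is a $(k,\eps)$-remainder. So $u_l\in\Pb L^1$ by Lemma \ref{closed}. Finally, $A\mu-\sum_{l\le L}u_l$ is a $(k,\eps)$-remainder for large $L$, and the same lemma applies again.
\end{proof}

\subsection{End of the proof}
The passage from a spectral gap to a projection in the next proof follows \cite[Section 2]{AW}.

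\begin{proof}[Proof of Theorems \ref{thP} and \ref{thG}(ii)]
Let $U_l=\{\xi:\operatorname{dist}(\xi,V)<|\xi|/l\}$. The set $\{x:\Gamma_\sigma(x)\cap V=\varnothing\}$ is the increasing union of the sets $E_l=\{x:\Gamma_\sigma(x)\cap U_l=\varnothing\}$. Choose $\chi\in S^0$, supported in a closed subcone of $U_l$ and equal to $1$ on $V\cap\{|\xi|\ge1\}$. By Theorem \ref{thE}(b),
\[
\chi(D)(1_{E_l}\sigma)=\sum_iq_i(D)(b_if),
\]
with $f\in L^1$ and a series as in \eqref{class}. Restricting a Fourier transform to $V$ amounts to taking the image under $\pi_V$. The images of the $b_if$ are dominated by that of $|f|$, which is in $L^1(V)$. Moreover $1-\chi$ has compact support on $V$. So the image of $1_{E_l}\sigma$ is a positive measure in $\Pb L^1(V)$, and it is absolutely continuous by Lemma \ref{weak}. This is the first assertion of Theorem \ref{thP}. With $V=\R^d$ and \eqref{acempty}, it gives Theorem \ref{thG}(ii).

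If $\mathcal H^k(\pi_VE)=0$, it follows that $\Gamma_\sigma(x)$ meets $V$ for $\sigma$-a.e.\ $x\in E$. We apply this to a countable dense set of such planes. The set of $k$-planes meeting $\Gamma_\sigma(x)$ is closed, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be the smallest closed set containing \eqref{fibre} for $|\mu|_s$-a.e.\ $x$. By Theorem \ref{thG}(i), restricting $\mu$ to a ball does not change its cones at $|\mu|$-a.e.\ point of that ball.

Let $(x_0,\xi_0,\omega_0)\notin\WFb(\mu)$, with $A$ and $B$ as in Definition \ref{defWF}. By the symbol estimates, this point has an open neighbourhood $O$ such that $x\in B$ and $\liminf_{\lambda\to\infty}|a(x,\lambda\xi)\omega'|>0$ for all $(x,\xi,\omega')\in O$. By Theorem \ref{thE}(a), the set \eqref{fibre} misses $O$ for $|\mu|_s$-a.e.\ $x$. So $\Sigma\cap O=\varnothing$.

Conversely, let $(x_0,\xi_0,\omega_0)\notin\Sigma$. By homogeneity we may assume $|\omega_0|=1$. There are an open ball $B\ni x_0$, an open cone $U\ni\xi_0$ and $0<\gamma<1$ such that $\Gamma_{|\mu|}(x)\cap U=\varnothing$ for $|\mu|_s$-a.e.\ $x\in B$ with $|\omega(x)\cdot\omega_0|>\gamma$. Choose a Borel version of $\omega$ with values in the unit sphere, and put
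\[
b(x)=\begin{cases}\omega_0&\text{if }|\omega(x)\cdot\omega_0|>\gamma,\\ \omega_0-(\omega(x)\cdot\omega_0)\,\omega(x)&\text{otherwise.}\end{cases}
\]
Then $b\cdot\omega_0\ge1-\gamma^2$ everywhere, and $b\cdot\omega=0$ in the second case. Let $\chi\in S^0$ be supported in a closed subcone of $U$, with $\chi(\lambda\xi_0)=1$ for large $\lambda$. The symbol $a(y,\xi)=\chi(\xi)\,{}^tb(y)$ satisfies the lower bound of Definition \ref{defWF}, and $A(1_B\mu)\in\Pb L^1$ by Theorem \ref{thE}(b). So $(x_0,\xi_0,\omega_0)\notin\WFb(\mu)$.

The last assertion follows from Theorem \ref{thG}(ii) and Lemma \ref{incl}.
\end{proof}

\section{Proof of Corollaries \ref{corDR} and \ref{corR}}\label{secCor}

\begin{proof}[Proof of Corollary \ref{corDR}]
If $a_s(x,\xi)\omega(x)\ne0$, some row of $\langle D\rangle^{-s}\mathcal A$ satisfies \eqref{BBdef} at $(x,\xi,\omega(x))$. For $|\mu|_s$-a.e.\ $x$, \eqref{every} excludes this when $\xi\in\Gamma_{|\mu|}(x)$.
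\end{proof}

\begin{proof}[Proof of Corollary \ref{corR}]
By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Ma}, the purely unrectifiable part of $E$ projects to an $\mathcal H^k$-null set on almost every $k$-plane. By Theorem \ref{thP}, $\Gamma_\sigma(x)$ meets every $k$-plane at $\sigma$-a.e.\ point of that part. So the condition is sufficient.

Suppose that $E$ is rectifiable. Up to a null set it is covered by countably many rotated graphs of Lipschitz $C^1$ maps. By Theorem \ref{thG}(i) we may replace $\sigma$ by $F_\sharp(\varrho\,dt)$, where $F(t)=(t,g(t))$ parametrises one of them and $\varrho$ is a Gaussian on $\R^k$. Let $\theta_j=(\partial_jF)\circ F^{-1}$, extended by $0$. Then $\operatorname{div}(\theta_j\sigma)=F_\sharp(\partial_j\varrho\,dt)$ is a finite measure, so $\langle D\rangle^{-1}\operatorname{div}(\theta_j\sigma)\in L^1$. Theorem \ref{thE}(a), with the symbols $\theta_j(y)\cdot\xi/\langle\xi\rangle$, gives $\Gamma_\sigma(x)\subseteq(T_xE)^\perp$ almost everywhere. The graph is $\mathcal H^{k+1}$-null, so by Theorem \ref{thP} the cone $\Gamma_\sigma(x)$ meets $T_xE\oplus\R\xi$ for every non-zero $\xi\in(T_xE)^\perp$. Being symmetric, it contains $\xi$.
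\end{proof}

\section{Pseudodifferential operators with Borel coefficients}\label{secPsi}
The elements of $\Pb L^1$ are the series $\sum_iq_i(D)f_i$ in which $\sum_i\|q_i\|_k<\infty$ for all $k$ and $\sup_i|f_i|\in L^1$. They form a vector space which contains $L^1$ and is stable under multipliers in $S^0$. We shall use that $\|(\varphi q)(D)\nu\|_{L^1}\le C_\varphi\|q\|_{d+1}\|\nu\|$ for $\varphi\in C_c^\infty$ and every finite measure $\nu$.

\begin{lemma}\label{incl}
If $\mu$ is tempered, then $\WFb(\mu)\subseteq WF_{L^1}(\mu)$.
\end{lemma}

\begin{proof}
Assume \eqref{BBdef}. Take $\chi,\tilde\chi\in C_c^\infty$ with $\chi=1$ near $x_0$ and $\tilde\chi=1$ near $\supp\chi$. Then
\[
\chi A\mu-A(\chi\mu)=[\chi,A](\tilde\chi\mu)+\chi A((1-\tilde\chi)\mu)\in L^1,
\]
because the commutator has order $-1$ and the last term is in $C_c^\infty$. The same holds for $Q_i$ and $f_i$. Hence $A(\chi\mu)-\sum Q_i(\chi f_i)\in L^1$. Write the operators in the form \eqref{right}, which does not change their principal symbols. Expand $\chi(y)a(y,\xi)$ and $\chi(y)q_i(y,\xi)$ in Fourier series in $y$, on a large cube. The coefficients decrease rapidly in every norm of $S^0$, so $A\chi$ and $Q_i\chi$ are of the form \eqref{class}. Thus $A\chi$ satisfies Definition \ref{defWF}, with any ball containing $\supp\chi$.
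\end{proof}

\begin{lemma}\label{closed}
Let $u\in\mathcal S'(\R^d)$. Suppose that for all $k\ge d+1$ and $\eps>0$, $u$ is the sum of an element of $\Pb L^1$ and a $(k,\eps)$-remainder. Then $u\in\Pb L^1$.
\end{lemma}

\begin{proof}
In \eqref{remainder} we can rescale so that $\|\tau\|$ and $\sum\|q_i\|_k$ are both at most $\sqrt\eps$. It follows that the sum of two $(k,\eps)$-remainders is a $(k,4\eps)$-remainder. Each element $\sum q_i(D)f_i$ of $\Pb L^1$ is an $L^1$ function plus a $(k,\eps)$-remainder: discard a tail of the series, and approximate the remaining $f_i$ in $L^1$ by functions with compact spectrum. So for each $k\ge d+1$ we can write
\[
u=s_k+R_k,\qquad s_k\in L^1,\qquad R_k=\sum_iq_i^k(D)(h_i^k\tau_k),
\]
with $|h_i^k|\le1$, $\|\tau_k\|\le2^{-k}$ and $\sum_i\|q_i^k\|_k\le2^{-k}$. Since $|\hat R_k|\le4^{-k}$, we have $s_k\to u$ in $\mathcal S'$.

The function $s_{k+1}-s_k=R_k-R_{k+1}$ is integrable. Choose a probability density $\varphi_k$, with $\hat\varphi_k\in C_c^\infty$, such that convolution with $\varphi_k$ changes it by at most $2^{-k}$ in $L^1$. The series for $\varphi_k*R_k$ and $\varphi_k*R_{k+1}$ converge in $L^1$. Truncating them, we obtain
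\[
s_{k+1}-s_k=g_k+\sum_{i\in I_k}\tilde q^{\,k}_i(D)f_i^k,\qquad\|g_k\|_1\le2^{1-k},\qquad\sum_{i\in I_k}\|\tilde q_i^{\,k}\|_k\le2^{1-k},
\]
where $I_k$ is finite and $|f_i^k|\le\varphi_k*(\tau_k+\tau_{k+1})$. All the $f_i^k$ are dominated by $\sum_k\varphi_k*(\tau_k+\tau_{k+1})\in L^1$. For each $l$ the sum $\sum_k\sum_{i\in I_k}\|\tilde q_i^{\,k}\|_l$ is finite, since only finitely many terms have $k<l$. Summing over $k$ gives $u\in\Pb L^1$.
\end{proof}

\begin{lemma}\label{weak}
A finite positive measure $\nu\in\Pb L^1$ is absolutely continuous.
\end{lemma}

\begin{proof}
We use the theorem of Benedek, Calder\'on and Panzone \cite{BCP}. If a convolution operator between Banach-valued functions is bounded on $L^2$ and its kernel satisfies $\|\nabla K(x)\|\le C|x|^{-d-1}$, then it is of weak type $(1,1)$, with a constant depending only on these two bounds and on $d$.

Write $\nu=\sum q_i(D)f_i$ and put $c_i=\|q_i\|_{d+2}$, which we may assume non-zero. Then $F=(c_i^{1/2}f_i)_i\in L^1(\R^d;\ell^2)$ and $\nu=TF$, where $T$ has the $\ell^2$-valued symbol $(c_i^{-1/2}q_i)_i$. This symbol satisfies the estimates of $S^0$ up to order $d+2$. Let $\varphi$ be the standard Gaussian and $u^*=\sup_{n\ge0}|\varphi_{[n]}*u|$. The operators $F\mapsto(\varphi_{[n]}*TF)_{n\le N}$, with values in $\ell^\infty$, satisfy the two bounds above uniformly in $N$. The first follows from Plancherel's theorem and the maximal theorem, and the second from the symbol estimates. Hence
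\[
\lambda\,|\{(TF)^*>\lambda\}|\le C\|F\|_{L^1(\ell^2)} .
\]
The left-hand side tends to $0$ as $\lambda\to\infty$ when $F\in L^1\cap L^2$, and by density for all $F\in L^1(\ell^2)$.

For $\lambda>\|\nu\|$ consider the maximal dyadic cubes $Q$ with $\nu(Q)>\lambda|Q|$. They carry $\nu_s$, they satisfy $\nu(Q)\le2^d\lambda|Q|$, and $\nu^*>c\lambda$ on each of them. So $\|\nu_s\|\le2^d\lambda\,|\{\nu^*>c\lambda\}|$, which tends to $0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} G. Alberti, \emph{Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 239--274.
\bibitem{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch and F. Rindler, \emph{Dimensional estimates and rectifiability for measures satisfying linear PDE constraints}, Geom. Funct. Anal. 29 (2019), 639--658.
\bibitem{AW} R. Ayoush and M. Wojciechowski, \emph{Microlocal approach to the Hausdorff dimension of measures}, arXiv:2004.01626.
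\bibitem{BB} V. Banica and N. Burq, \emph{Microlocal analysis of singular measures}, arXiv:2104.09931.
\bibitem{BCP} A. Benedek, A. P. Calder\'on and R. Panzone, \emph{Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962), 356--365.
\bibitem{BoBr} J. Bourgain and H. Brezis, \emph{On the equation $\operatorname{div}Y=f$ and application to control of phases}, J. Amer. Math. Soc. 16 (2003), 393--426.
\bibitem{Br} R. G. M. Brummelhuis, \emph{A microlocal F. and M. Riesz theorem with applications}, Rev. Mat. Iberoam. 5 (1989), 21--36.
\bibitem{DGPR} G. De Philippis, L. Gennaioli, A. Pigati and F. Rindler, \emph{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality}, arXiv:2609.34573.
\bibitem{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.
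\bibitem{EM} A. El Alaoui and A. Montanari, \emph{An information-theoretic view of stochastic localization}, IEEE Trans. Inform. Theory 68 (2022).
\bibitem{FKP} R. Fefferman, C. Kenig and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991), 65--124.
\bibitem{GR} L. Gennaioli and F. Rindler, \emph{Concentration phenomena and the Vanishing Mass Conjecture}, arXiv:2608.20899.
\bibitem{Ka} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948), 214--224.
\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.
\bibitem{Or} T. Orponen, \emph{Absolute continuity and $\alpha$-numbers on the real line}, arXiv:1703.02935.
\bibitem{Pe} J. Peyri\`ere, \emph{\'Etude de quelques propri\'et\'es des produits de Riesz}, Ann. Inst. Fourier 25 (1975), 127--169.
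\bibitem{Ru} W. Rudin, \emph{Function theory in the unit ball of $\mathbb C^n$}, Springer, 1980.
\end{thebibliography}
\end{document}
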